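\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\p}{\partial}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cP}{{\mathcal P}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[A short proof of an invariant formula]
{A short proof of Karabegov's invariant formula for a star product with separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Karabegov's invariant formula for the standard star product with separation of variables on a pseudo-K\"ahler manifold by computing one triple product in two ways.
\end{abstract}
\subjclass[2020]{53D55, 53C55}
\keywords{star product, separation of variables, total symbol, K\"ahler curvature}

\maketitle

\section{The standard star product}

Let $M$ be a complex manifold with a pseudo-K\"ahler metric $g_{k\bar l}$, whose inverse is denoted by $g^{\bar lk}$. In holomorphic coordinates we write $\p_k=\p/\p z^k$ and $\p_{\bar l}=\p/\p\bar z^l$, and repeated indices are summed. Subscripts on a local potential $\Phi$ of the metric stand for partial derivatives, so that $\Phi_{k\bar l}=g_{k\bar l}$. The word \emph{formal} refers to power series in a parameter~$\nu$.

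A star product \cite{BFFLS} is an associative $\mathbb C[[\nu]]$-bilinear product of formal functions, with unit $1$, of the form
\[
   u\ast v=uv+\sum_{n\geq 1}\nu^n C_n(u,v).
\]
Here the $C_n$ are bidifferential operators, so the product restricts to open sets, and
$C_1(u,v)-C_1(v,u)=g^{\bar lk}(\p_{\bar l}u\,\p_kv-\p_{\bar l}v\,\p_ku)$.
Separation of variables means that $C_n(u,v)$ contains only antiholomorphic derivatives of $u$ and only holomorphic derivatives of $v$. The \emph{standard} product, introduced by Karabegov in \cite{K96} (see also \cite{BW}), is the star product with separation of variables that satisfies
\begin{equation}\label{E:standard}
   \Phi_k\ast u=\Phi_k u+\nu\,\p_k u
   \quad\mbox{and}\quad
   u\ast\Phi_{\bar l}=\Phi_{\bar l}\,u+\nu\,\p_{\bar l}u
\end{equation}
on every contractible chart. This definition is all that we will use about it.

Gammelgaard \cite{G} and Xu \cite{X} expanded star products with separation of variables in sums over graphs, and Chan, Leung, and Li \cite{CLL} described them by Fedosov connections built from covariant derivatives of the curvature. In \cite{Kinv} Karabegov encoded the standard product in a formal covariant tensor $T$, its total symbol, and found a closed invariant formula for $T$. The purpose of this note is to give a shorter proof of that formula, which is Theorem~\ref{T:main} below.

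The proof in \cite{Kinv} translates the commutation of left and right star multiplications into symbols. This requires a calculus for operators containing both $\p_k$ and $\p_{\bar l}$, with a system of canonical commutation relations, a normal ordering, and a composition formula. The symbol of a left multiplication operator is found first, and $T$ is then extracted by conjugation. Hara and Sako \cite{HS} obtained recurrence relations for $T$ on locally symmetric manifolds by expanding the same commutator with the Ricci identity.

We instead apply associativity to three explicit functions. Right multiplication then acts only on functions and needs no symbol, so the calculus, the intermediate theorem, and the conjugation are not needed. The equation for $T$ comes from the Leibniz rule and the two lines (\ref{E:left}) and (\ref{E:right}). The remaining ingredients are Karabegov's, and we include their proofs: the vector fields (\ref{E:fields}) come from \cite{K96,Kinv}, while identity (\ref{E:exp}), the curvature identities, and the inversion of the Euler operator are in \cite{Kinv}. He also used a star product of other exponentials in \cite{KG} to reprove Gammelgaard's formula.

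\section{A local equation for the total symbol}

In this section we fix a contractible chart with a potential $\Phi$, define $T$ on it, and obtain an equation for $T$. The vector fields
\begin{equation}\label{E:fields}
   D^k=g^{\bar lk}\p_{\bar l}
   \quad\mbox{and}\quad
   \bar D^l=g^{\bar lk}\p_k
\end{equation}
form frames of $T^{0,1}M$ and $T^{1,0}M$, respectively, and satisfy $D^k\Phi_p=\delta^k_p$ and $\bar D^l\Phi_{\bar q}=\delta^l_q$. Writing $[\bar D^l,\bar D^q]=a_t\bar D^t$ and applying both sides to $\Phi_{\bar t}$, we get $a_t=0$. Thus the $\bar D^l$ commute with each other, and so do the $D^k$ for the same reason. Expressing the operators $C_n$ in these frames gives
\begin{equation}\label{E:coeff}
   u\ast v=\sum_{r,s\geq0}T_{k_1\ldots k_r\bar l_1\ldots\bar l_s}
   \,(D^{k_1}\cdots D^{k_r}u)\,(\bar D^{l_1}\cdots\bar D^{l_s}v),
\end{equation}
with formal coefficients symmetric in each of the two groups of indices. The \emph{total symbol} is their generating function
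\[
   T=T(\eta,\bar\eta)=\sum_{r,s\geq0}T_{k_1\ldots k_r\bar l_1\ldots\bar l_s}
   \,\eta^{k_1}\cdots\eta^{k_r}\bar\eta^{l_1}\cdots\bar\eta^{l_s}.
\]
At each power of $\nu$ it is a polynomial in the independent complex parameters $\eta^k,\bar\eta^l$, which the star product treats as constants.

Put
\[
   \varphi=\eta^k\Phi_k,\qquad \psi=\bar\eta^l\Phi_{\bar l},\qquad X=\bar\eta^l\p_{\bar l},
\]
\[
   \gamma=X\varphi=g_{k\bar l}\,\eta^k\bar\eta^l,\qquad
   h=X\psi=\Phi_{\bar l\bar q}\,\bar\eta^l\bar\eta^q .
\]
Then $D^k\varphi=\eta^k$ and $\bar D^l\psi=\bar\eta^l$, and (\ref{E:standard}) gives
\begin{equation}\label{E:psi}
   u\ast\psi=(\psi+\nu X)u .
\end{equation}
To a formal function $v$, which may depend on the parameters, we attach the operator
\[
   \hat v=\sum_{r\geq1}\frac1{r!}\,(\bar D^{l_1}\cdots\bar D^{l_r}v)\,
   \frac{\p^r}{\p\bar\eta^{l_1}\cdots\p\bar\eta^{l_r}}
\]
on polynomials in $\bar\eta$. For example, $\hat 1=0$, and $\hat\psi$ is the Euler operator
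\[
   E=\bar\eta^l\frac{\p}{\p\bar\eta^l}.
\]

\begin{lemma}\label{L:shift}
For every such $v$ we have $\e^\varphi\ast(\e^\psi v)=\e^{\varphi+\psi}(v+\hat v)T$.
\end{lemma}

\begin{proof}
We have $D^k\e^\varphi=\eta^k\e^\varphi$ and, by the Leibniz rule, $\bar D^l(\e^\psi v)=\e^\psi(\bar\eta^l+\bar D^l)v$. Hence (\ref{E:coeff}) gives
\[
   \e^\varphi\ast(\e^\psi v)=\e^{\varphi+\psi}\,T(\eta,\bar\eta+\bar D)\,v,
\]
where the coefficients of $T$ stand to the left of the $\bar D^l$. The $\bar D^l$ commute with each other and with the parameters, so Taylor's formula for polynomials shows that $T(\eta,\bar\eta+\bar D)v=(v+\hat v)T$.
\end{proof}

The case $v=1$ is the identity
\begin{equation}\label{E:exp}
   \e^\varphi\ast\e^\psi=\e^{\varphi+\psi}\,T .
\end{equation}
It shows that the coefficients in (\ref{E:coeff}) are unique. Since $\e^\varphi\ast1=\e^\varphi$, it also shows that $T|_{\bar\eta=0}=1$.

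Now we multiply the three functions $\e^\varphi$, $\e^\psi$, and $\psi$. By (\ref{E:exp}) and (\ref{E:psi}),
\begin{equation}\label{E:left}
   (\e^\varphi\ast\e^\psi)\ast\psi
   =\e^{\varphi+\psi}\,(\psi+\nu h+\nu\gamma+\nu X)\,T .
\end{equation}
On the other hand, $\e^\psi\ast\psi=\e^\psi(\psi+\nu h)$ by (\ref{E:psi}), so Lemma~\ref{L:shift} with $v=\psi+\nu h$ gives
\begin{equation}\label{E:right}
   \e^\varphi\ast(\e^\psi\ast\psi)
   =\e^{\varphi+\psi}\,(\psi+\nu h+E+\nu\hat h)\,T .
\end{equation}
The two products are equal by associativity. Therefore
\begin{equation}\label{E:main}
   ET=\nu\,(X-\hat h+\gamma)\,T .
\end{equation}

\section{The invariant formula for the total symbol}

It remains to write (\ref{E:main}) in tensor form and to invert $E$. The K\"ahler connection $\nabla$ has no Christoffel symbols of mixed type. So on tensors with only antiholomorphic indices, $\nabla^{\bar l}=g^{\bar lk}\nabla_k$ acts componentwise as $\bar D^l$. Likewise, on tensors with only holomorphic indices, $g^{\bar lk}\nabla_{\bar l}$ acts as $D^k$. The iterated derivatives of $u$ and $v$ in (\ref{E:coeff}) are therefore tensors, and by uniqueness so are the coefficients. If we regard $\eta,\bar\eta$ as fibre coordinates on $TM$, this says that $T$ belongs to $\cP[[\nu]]$, where $\cP$ is the space of smooth fibrewise polynomial functions on $TM$.

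Following the conventions of \cite{Kinv}, we write the Christoffel symbols and the curvature as
\[
   \Gamma^{\bar t}_{\bar l\bar q}=g^{\bar tm}\Phi_{m\bar l\bar q},
   \qquad
   R_{kp\bar l\bar q}=\Phi_{kp\bar n}\,g^{\bar nm}\Phi_{m\bar l\bar q}-\Phi_{kp\bar l\bar q},
\]
and for $r\geq2$ we form the tensors
\[
   R^{\bar l_1\ldots\bar l_r}_{\bar l\bar q}
   =\nabla^{\bar l_1}\cdots\nabla^{\bar l_{r-2}}
   \bigl(g^{\bar l_{r-1}k}g^{\bar l_rp}R_{kp\bar l\bar q}\bigr).
\]
The symmetrized antiholomorphic covariant derivative acts on $\cP$ as
$\bar\nabla=X-\Gamma^{\bar t}_{\bar l\bar q}\,\bar\eta^l\bar\eta^q\,\p/\p\bar\eta^t$. Hence
\begin{equation}\label{E:Q}
   Q=\bar\nabla+\sum_{r\geq2}\frac1{r!}\,R^{\bar l_1\ldots\bar l_r}_{\bar l\bar q}\,
   \bar\eta^l\bar\eta^q\,\frac{\p^r}{\p\bar\eta^{l_1}\cdots\p\bar\eta^{l_r}}
\end{equation}
is a globally defined operator on $\cP$, as are $E$ and multiplication by $\gamma$.

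From $\p_kg^{\bar tm}=-g^{\bar tp}\Phi_{kp\bar n}\,g^{\bar nm}$ we get $\p_k\Gamma^{\bar t}_{\bar l\bar q}=-g^{\bar tp}R_{kp\bar l\bar q}$. Thus
\[
   \bar D^t\Phi_{\bar l\bar q}=\Gamma^{\bar t}_{\bar l\bar q}
   \quad\mbox{and}\quad
   \bar D^{l_1}\cdots\bar D^{l_r}\Phi_{\bar l\bar q}=-R^{\bar l_1\ldots\bar l_r}_{\bar l\bar q}
   \quad(r\geq2).
\]
Substituting these into the definition of $\hat h$ gives $X-\hat h=Q$. So (\ref{E:main}) reads $E(T-1)=\nu(Q+\gamma)T$.

On polynomials that vanish at $\bar\eta=0$, the operator $E$ has an inverse $E^{-1}$, which divides the part of degree $s$ in $\bar\eta$ by $s$. Both $T-1$ and all elements of the image of $Q+\gamma$ vanish at $\bar\eta=0$. Consequently
\[
   T=1+\nu E^{-1}(Q+\gamma)T,
\]
and iterating this equality proves Karabegov's formula \cite[Theorem~2]{Kinv}.

\begin{theorem}\label{T:main}
On any pseudo-K\"ahler manifold, the total symbol of the standard star product with separation of variables is the formal covariant tensor
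\[
   T=\bigl(1-\nu E^{-1}(Q+\gamma)\bigr)^{-1}1
    =\sum_{n\geq0}\nu^n\bigl(E^{-1}(Q+\gamma)\bigr)^n1,
\]
where $\gamma=g_{k\bar l}\,\eta^k\bar\eta^l$, $E$ is the Euler operator in $\bar\eta$, and $Q$ is given by~(\ref{E:Q}).
\end{theorem}

The other theorem of \cite{Kinv} is obtained by changing the first of our three factors. Let $F=T(D,\bar\eta)f$ be the symbol of left star multiplication by a formal function $f$. As in Lemma~\ref{L:shift}, $f\ast(\e^\psi v)=\e^\psi(v+\hat v)F$, and $F|_{\bar\eta=0}=f$. Associativity for $f,\e^\psi,\psi$ reads
\[
   (\psi+\nu h+\nu X)F=(\psi+\nu h+E+\nu\hat h)F .
\]
So $EF=\nu QF$, and $F=(1-\nu E^{-1}Q)^{-1}f$.

To illustrate Theorem~\ref{T:main}, put $\rho=R_{kp\bar l\bar q}\,\eta^k\eta^p\bar\eta^l\bar\eta^q$. The metric is parallel, so $Q1=Q\gamma=0$ and $Q(\gamma^2)=\rho$. Three iterations give
\[
   T=1+\nu\gamma+\frac{\nu^2}{2}\gamma^2
     +\nu^3\Bigl(\frac16\gamma^3+\frac14\rho\Bigr)+O(\nu^4),
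\]
in agreement with the expansion in \cite{Kinv}.

\end{document}
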